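# An Approximation Scheme for Geometric Multi-Cover with Outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time approximation scheme for partial multi-cover by disks of arbitrary radii, and more generally by non-piercing regions. Each point has a demand bounded by a constant $d$ and counts only if it is covered that many times. A fixed number of weighted quotas on the counted points must be met with the fewest regions. No demand or quota is relaxed. For an arbitrary number $r$ of quotas, the algorithm uses $(1+\varepsilon)\mathrm{OPT}+O_{d,\varepsilon}(r)$ regions, and the exponent of its running time does not depend on $r$. An additive term linear in $r$ is necessary unless $\mathrm P=\mathrm{NP}$. The proof rests on a separator theorem under which coverage changes on the two sides add exactly, although coverage with demands is not submodular. We use it to analyze a penalty local search with no loss on the penalties, and then to merge many penalty solutions while preserving every quota.

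## 1 Introduction

In geometric set cover, the input consists of points and regions in the plane, and the goal is to cover the points with as few regions as possible. For disks of arbitrary radii, local search gives a polynomial-time approximation scheme (PTAS) [MR10]. This extends to non-piercing regions, which include pseudo-disks and axis-parallel squares [BGRR18, RR20].

One extension asks for redundancy. In *multi-cover*, each point must lie in a prescribed number of chosen regions, called its demand. Chekuri, Clarkson, and Har-Peled [CCH12] obtained constant factors for disks. Raman and Ray [RR22] obtained a PTAS for bounded demands.

A second extension permits outliers. In *partial cover*, only a given quota of the points must be covered. A single quota may leave a whole population uncovered, so one also studies the *partition* or *colorful* version, in which each of $r$ groups has its own quota [CIQVZ22].

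Together, demands and outliers give *partial multi-cover*. The combination is much harder than either part. A region may contribute nothing until another region is chosen, so coverage is no longer submodular. In general set systems, one quota and demands equal to two already capture the difficulty of densest $k$-subgraph [RSTZ20]. Ran, Huang, Zhang, and Du [RHZD22] asked how well the problem can be approximated in geometric settings.

We show that it has a PTAS for non-piercing regions when the demands and the number of quotas are bounded.

**Problem and result.** Let $\mathcal F$ be a family of $n$ regions and $P$ a set of elements, which may be points or regions. Element $p$ has a demand $d_p\in\{1,\dots,d\}$ and a weight vector $w_p\in\mathbb Q_{\ge0}^r$, where $r\ge1$. A family $S\subseteq\mathcal F$ *satisfies* $p$ if at least $d_p$ of its members meet $p$. Put
$$f(S)=\sum_{p\text{ satisfied by }S}w_p .$$
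Given $q\in\mathbb Q_{\ge0}^r$ with $q\le f(\mathcal F)$, we minimize $|S|$ subject to $f(S)\ge q$. Vector inequalities are coordinatewise. Write $\mathrm{OPT}$ for the optimum and $L$ for the input length.

The *trace* of $p$ on $U\subseteq\mathcal F$ is the set of members of $U$ meeting $p$. We say that $p$ *meets* $U$ if this trace is nonempty. A *support* of $U$ is a graph on $U$ in which every nonempty trace induces a connected subgraph. An instance *has planar supports* if a planar support of any given $U$ can be computed in polynomial time.

A family of regions is *non-piercing* if $A\setminus B$ is connected for any two members $A,B$. Raman and Ray [RR20] proved that an instance has planar supports whenever $\mathcal F$ and $P$ are each a non-piercing family or a point set. As in their work, regions are in general position and their arrangement is part of the input. Our results therefore apply to covering, hitting, and domination problems for such regions. They also apply to balls in edge-weighted planar graphs (Appendix C).

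**Theorem 1.1.** *For instances with planar supports and every $0<\varepsilon\le1$, a deterministic algorithm finds a feasible solution of size at most*
$$(1+\varepsilon)\mathrm{OPT}+O(d^2r/\varepsilon^7)$$
*in time $L^{O(d^2/\varepsilon^8)}$. For $d=1$, the additive term is $O(r/\varepsilon)$ and the time is $L^{O(1/\varepsilon^2)}$. In both cases the additive term can be removed by multiplying the exponent of the running time by $O(r)$. In particular, there is a PTAS for all fixed $d$ and $r$.*

The closest earlier result for partial multi-cover is the scheme of [RHZD22]. It treats unit squares, and requires each demand to equal the number of squares containing the point. For arbitrary disks we know of no earlier constant factor, even with $d=2$ and $r=1$. For unit demands and fixed $r\ge2$, the best factor we know is $(1+\varepsilon)\frac{e}{e-1}(1+\beta)$, due to Bajpai, Chekuri, and Kulkarni [BCK25]. Here $\beta$ is the constant lost in rounding the set cover relaxation. Local search for $d=r=1$ was analyzed by Inamdar [Ina19], and we claim no novelty for that case.

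Three further statements complement the theorem.

**Theorem 1.2.** *In (a) and (b), assume planar supports and fix $r$ and $\varepsilon$.*

*(a) Fix $d$. Given $k\ge\mathrm{OPT}$, one can find in polynomial time a family $S$ with $|S|\le k$ and $f(S)\ge(1-\varepsilon)q$.*

*(b) Suppose regions may be chosen repeatedly, with every copy counted. There is a polynomial-time $(1+\varepsilon)$-approximation for demands of any magnitude, provided the largest and smallest are within a fixed ratio.*

*(c) For some constant $\gamma>0$, it is NP-hard to find a feasible solution of size at most $(1+\gamma)\mathrm{OPT}+\gamma r$. This holds for disjoint unit disks and unit demands.*

We minimize the number of regions and do not treat region costs. Without repetition, our running time is polynomial only for bounded demands. It is quasi-polynomial for polylogarithmic demands.

### 1.1 Outliers and demands in the literature

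Gandhi, Khuller, and Srinivasan [GKS04] gave a PTAS for partial cover by freely placed unit disks. Inamdar and Varadarajan [IV18] transferred LP-based set cover guarantees to partial cover with a constant loss. For $r$ quotas, Chekuri et al. [CIQVZ22] obtained factor $O(\beta+\log r)$. These LP-based results allow costs but assume unit demands.

Chaplick, De, Ravsky, and Spoerhase [CDRS18] gave a PTAS for geometric maximum coverage, using divisions that are balanced between two solutions. For instances with planar supports, Theorem 1.2(a) extends their result to demands and several groups. The schemes of [RR22] for multi-cover and of Dalal et al. [DGRR24] for multi-hitting set allow bounded demands, but require every element to be satisfied.

### 1.2 Main ideas and their relation to earlier work

We replace the quotas by a penalty vector $\lambda\ge0$ and apply local search to
$$\Phi_\lambda(S)=|S|+\lambda\cdot(q-f(S)).$$
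Three steps turn this search into an approximation scheme.

**A separator that satisfies the elements crossing it.** A separator of a support contains a region from every trace that reaches both sides. With demands, one region is too few, because the element can still depend on choices made on both sides. We construct a sublinear separator that contains $d$ regions from each such trace. Once it is selected, the two sides contribute independently to $f$. The construction combines planar separators [LT79] with Clarkson–Shor sampling [CS89].

**A comparison with no loss on the penalties.** Approximating a penalty objective within $1+\varepsilon$ leaves an error proportional to the penalties, which may far exceed $\mathrm{OPT}$. We need a Lagrangian multiplier preserving guarantee in the sense of [JV01]. Dabas [Dab26] proves such a signed comparison for local search in capacitated facility location, and recovers a quota by a merge with one fractional group. We use both techniques. Our comparison is proved by a recursive division [Fre87], as in the geometric local search of [MR10, CH12].

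**Merging many solutions at once.** For partial cover, a black-box combination of two penalty solutions loses a factor $4/3$ [KPS11, Mes08]. We instead cut the difference of two solutions into independent pieces and keep splitting the pieces that a linear program leaves fractional. This uses the floating-variable method of Beck and Fiala [BF81]. Alon and Graur [AG21] similarly bisect fractional pieces in necklace splitting. We merge many pairs in one linear program, so that at most $r$ pieces are fractional in total. This makes the final loss linear in $r$.

**Organization.** Section 2 derives Theorem 1.1 from the separator, the comparison, and the merge. Section 3 specifies the local search, and Section 4 proves the comparison. The appendices contain the merge proof, the separator construction, and the proof of Theorem 1.2.

## 2 The approximation framework

We use two parameters throughout. Set $(a,\delta)=(8,1/2)$ if $d=1$. Otherwise set $(a,\delta)=(Cd^2,1/8)$ for a sufficiently large absolute constant $C$. Constants hidden in $O(\cdot)$ are absolute. We may assume that $\varepsilon$ is rational, and we put $\eta=\varepsilon/10$.

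**Lemma 2.1.** *Every $U\subseteq\mathcal F$ has a partition $(U_1,Y,U_2)$, computable in polynomial time, such that*
$$|U_1|,|U_2|\le\tfrac23|U|,\qquad |Y|\le a^\delta|U|^{1-\delta},$$
*and $Y$ satisfies every element that meets both $U_1$ and $U_2$.*

For $d=1$, this is the Lipton–Tarjan theorem [LT79] applied to a support. That theorem partitions an $N$-vertex planar graph, in polynomial time, into a separator of size at most $\sqrt{8N}$ and two nonadjacent parts of size at most $2N/3$. Appendix B treats general $d$.

The local search has the following guarantee.

**Theorem 2.2.** *For every rational $\lambda\ge0$, the penalty local search returns a family $S$ with*
$$(1-\eta)|S|+\lambda\cdot(q-f(S))\le(1+\eta)\mathrm{OPT}.\tag{1}$$
*It evaluates $\Phi_\lambda$ at most $L^{O(a\varepsilon^{-1/\delta})}$ times.*

### 2.1 Meeting the quotas in expectation

Since (1) holds for every $\lambda$, duality gives a distribution that meets the quotas on average. We compute it by the ellipsoid argument of Carr and Vempala [CV02].

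**Lemma 2.3.** *With polynomially many local-search runs, one can compute a distribution on polynomially many families such that*
$$\mathbb E f(S)\ge q,\qquad \mathbb E|S|\le(1+3\eta)\mathrm{OPT}+2.$$

*Proof.* For $k=0,1,\dots,n$, consider the polyhedron
$$Q_k=\{\lambda\ge0:\ (1-\eta)|S|+\lambda\cdot(q-f(S))\ge(1+\eta)k+1\ \text{ for all }S\subseteq\mathcal F\}.$$
Its inequalities have polynomial encoding length. Given a separation oracle, the ellipsoid method decides its emptiness with polynomially many queries [GLS88].

At a query with a negative coordinate, return the corresponding nonnegativity constraint. At any other query, run the local search. If the inequality of the resulting family is violated, return it. Otherwise abandon $k$. By (1), the value $k=\mathrm{OPT}$ is never abandoned.

Take the first value that is not abandoned, so $k\le\mathrm{OPT}$. Its run declares $Q_k$ empty. The same run is valid for the polyhedron defined by $\lambda\ge0$ and the returned inequalities, so that polyhedron is also empty.

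Let $\mathcal L$ consist of the returned families together with $\mathcal F$. Minimize $(1-\eta)\mathbb E|S|$ over distributions on $\mathcal L$ with $\mathbb Ef(S)\ge q$. This linear program is feasible, and by duality its value is
$$\max_{\lambda\ge0}\ \min_{S\in\mathcal L}\ \bigl[(1-\eta)|S|+\lambda\cdot(q-f(S))\bigr]<(1+\eta)k+1.$$
Dividing by $1-\eta$ proves the lemma. ∎

### 2.2 Combining pairs of penalty solutions

**Lemma 2.4.** *Let $S_1,S_1',\dots,S_m,S_m'\subseteq\mathcal F$ have total size $M$. In time polynomial in $L$ and $m$, one can find $T_1,\dots,T_m\subseteq\mathcal F$ with*
$$\sum_jf(T_j)\ge\frac12\sum_j\bigl(f(S_j)+f(S_j')\bigr),\qquad \sum_j|T_j|\le\frac M2+C_1(ar)^\delta M^{1-\delta},$$
*where $C_1$ is an absolute constant.*

*Construction and proof outline.* Start with one piece $S_j\triangle S_j'$ for each pair. A piece chooses between its regions in $S_j$ and its regions in $S_j'$. A vertex solution of a linear program meets the coverage target with at most $r$ fractional choices. Split a largest fractional piece by Lemma 2.1, select the separator permanently, and solve again. At most $\min\{r,O(M/\sigma)\}$ pieces of size about $\sigma$ are ever split, so the separator sizes form two geometric series. Appendix A gives the details.

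### 2.3 The approximation bound

**Lemma 2.5.** *Given an explicit distribution on subfamilies of $\mathcal F$, one can find in polynomial time a family $T$ with*
$$f(T)\ge\mathbb Ef(S),\qquad |T|\le(1+\varepsilon/4)\,\mathbb E|S|+O(ar\varepsilon^{1-1/\delta}).$$

*Proof.* We first make the distribution uniform. Suppose it uses $\ell$ families. Represent their probabilities by consecutive intervals of $[0,1]$. Choose a power of two $h$ with $2\ell n\le h<4\ell n$, and cut $[0,1]$ into $h$ equal cells. Give each cell the union of the families whose intervals overlap it in positive length.

By monotonicity of $f$, these $h$ unions have average coverage at least $\mathbb Ef(S)$. A family of probability $\mu$ overlaps at most $h\mu+2$ cells. The total size of the unions is therefore at most
$$h\,\mathbb E|S|+2\ell n\le h(\mathbb E|S|+1).$$

Pair the unions, apply Lemma 2.4, and repeat until one family $T$ remains. Average coverage never decreases. If a round changes the total size from $M$ to $M'$, then $(1+x)^\delta\le1+\delta x$ and $\delta\le1/2$ give
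$$(M')^\delta\le2^{-\delta}M^\delta+C_1(ar)^\delta.$$
After $\log_2h$ rounds,
$$|T|^\delta\le(\mathbb E|S|+1)^\delta+\frac{C_1}{1-2^{-\delta}}(ar)^\delta.$$
For $x,y\ge0$ and $\theta>0$, convexity gives
$$(x+y)^{1/\delta}\le(1+\theta)^{1/\delta-1}x^{1/\delta}+(1+1/\theta)^{1/\delta-1}y^{1/\delta}.$$
Taking $\theta=\varepsilon/100$ proves the size bound. ∎

*Proof of Theorem 1.1.* Apply Lemma 2.5 to the distribution of Lemma 2.3. The result is feasible. Since $(1+\varepsilon/4)(1+3\eta)\le1+\varepsilon$, its size is at most
$$(1+\varepsilon)\mathrm{OPT}+O(ar\varepsilon^{1-1/\delta}).$$
The running time is $L^{O(a\varepsilon^{-1/\delta})}$. Substituting the two choices of $(a,\delta)$ gives the stated bounds.

To remove the additive term, first enumerate all families of size at most $K=C_2ar\varepsilon^{-1/\delta}$, for a large constant $C_2$. This finds an optimum if $\mathrm{OPT}\le K$. Otherwise run the algorithm with accuracy $\varepsilon/2$. Its additive term is then at most $\varepsilon K/2\le\varepsilon\,\mathrm{OPT}/2$. ∎

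## 3 The penalty local search

Fix $\lambda\ge0$ and put
$$b=\bigl\lceil a(240/\eta)^{1/\delta}\bigr\rceil.$$
Start from $S=\mathcal F$. While some $S'\subseteq\mathcal F$ satisfies
$$|S\triangle S'|\le b\qquad\text{and}\qquad\Phi_\lambda(S')<\Phi_\lambda(S)-\eta/2,$$
replace $S$ by $S'$. Return the final family, which we call *terminal*.

The choice of starting family bounds the number of steps independently of $\lambda$. Every $S$ has $f(S)\le f(\mathcal F)$, so $\Phi_\lambda(S)\ge\Phi_\lambda(\mathcal F)-n$. There are thus at most $2n/\eta$ improvements. Each search for an improvement examines at most $(n+1)^b$ families. This proves the evaluation bound in Theorem 2.2.

## 4 The signed penalty comparison

It remains to prove (1). Let $S$ be terminal and let $O$ be an optimal feasible solution. We break the change from $S$ to $O$ into changes small enough to have been tested.

### 4.1 Splitting an exchange

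An *exchange* is a pair $(U,R)$ with $U\subseteq S\triangle O$ and $R\subseteq U\cap S$. Its *size* is $|U|$, and its result is
$$S[U,R]=(S\setminus R)\cup(U\setminus S).$$
Write $g(T)=\lambda\cdot f(T)$, a monotone function. The *gain* of the exchange is
$$G(U,R)=\Phi_\lambda(S)-\Phi_\lambda(S[U,R])=|R|-|U\setminus S|+g(S[U,R])-g(S).$$

Apply Lemma 2.1 to $U$. The two *children* of $(U,R)$ are the exchanges $(U_i\cup Y,\,R\cap U_i)$ for $i=1,2$.

**Lemma 4.1.** *The gain of an exchange is at most $|Y|$ plus the sum of the gains of its children.*

*Proof.* The cardinality terms of the children sum to
$$|R|-|R\cap Y|-|U\setminus S|-|Y\setminus S|\ \ge\ |R|-|U\setminus S|-|Y|,$$
because $R\subseteq S$.

For the coverage terms, let $B_1,B_2$ be the results of the children. Put $B=S\cup Y$ and $B_{12}=S[U,R\setminus Y]$. All four families contain $Y$. We claim that
$$g(B_1)+g(B_2)=g(B_{12})+g(B).\tag{2}$$

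We check this one element at a time. An element meeting both $U_1$ and $U_2$ is satisfied by $Y$, and hence by all four families. An element missing $U_2$ has the same trace on $B_2$ as on $B$, and the same trace on $B_{12}$ as on $B_1$. The case of an element missing $U_1$ is symmetric. This proves (2).

Finally, $B_{12}\supseteq S[U,R]$ and $B\supseteq S$. Monotonicity and (2) give
$$\bigl(g(B_1)-g(S)\bigr)+\bigl(g(B_2)-g(S)\bigr)\ge g(S[U,R])-g(S).$$
Adding the cardinality terms completes the proof. ∎

### 4.2 A family of small exchanges

Let $N=|S\triangle O|$. If $N=0$, then (1) is immediate, so assume $N>0$. Start from the exchange $(S\triangle O,\,S\setminus O)$, whose result is $O$. Recursively replace every exchange of size greater than $b$ by its children. Call the remaining exchanges *leaves*. Each child has at least a third of its parent's size, so leaves are nonempty.

Say that a non-leaf has *level* $j\ge0$ if
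$$b(4/3)^j<|U|\le b(4/3)^{j+1}.$$
At this level, the choice of $b$ gives
$$\frac{|Y|}{|U|}\le\Bigl(\frac a{|U|}\Bigr)^\delta\le\frac\eta{240}\Bigl(\frac34\Bigr)^{j\delta}.$$
Each child therefore has size at most $3|U|/4$, so it is a leaf or has a smaller level. The sizes of the two children sum to $|U|+|Y|$. By induction on the level, the total size of the leaves is at most
$$N\prod_{j\ge0}\Bigl(1+\frac\eta{240}\Bigl(\frac34\Bigr)^{j\delta}\Bigr)\le Ne^{\eta/8}\le(1+\eta/4)N.\tag{3}$$
Here we used $\sum_{j\ge0}(3/4)^{j/8}<30$.

The total leaf size equals $N$ plus the sum of all separator sizes. By (3), the separators have total size at most $\eta N/4$, and there are at most $(1+\eta/4)N$ leaves.

### 4.3 Summing the gains

The result of a leaf differs from $S$ in at most $b$ regions. Since $S$ is terminal, each leaf has gain at most $\eta/2$. Applying Lemma 4.1 throughout the recursion yields
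$$\Phi_\lambda(S)-\Phi_\lambda(O)\le\frac\eta2\Bigl(1+\frac\eta4\Bigr)N+\frac\eta4N\le\eta(|S|+|O|).$$
Feasibility of $O$ gives $\Phi_\lambda(O)\le|O|=\mathrm{OPT}$. Rearranging proves (1), and with it Theorem 2.2. ∎

## Appendix A. Proof of Lemma 2.4

For each pair $j$, we maintain a partition of $S_j\cup S_j'$ into a *core* $K_j$ and some *pieces*. Initially the core is $S_j\cap S_j'$ and the only piece is $S_j\triangle S_j'$. Empty pieces are always discarded. We maintain the following invariant.

> Every element not satisfied by $K_j$ meets at most one piece of pair $j$.

Give each piece $V$ a variable $x_V\in[0,1]$. Define a random family $T_j$ that contains $K_j$ and, from each piece $V$ of pair $j$, contains $V\cap S_j$ with probability $x_V$ and $V\cap S_j'$ otherwise.

By the invariant, whether $T_j$ satisfies a given element depends on at most one choice. Hence $\mathbb Ef(T_j)$ is affine in $x$ and does not depend on how the choices are correlated. The same holds for $\mathbb E|T_j|$.

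**The procedure.** Some variables will be *frozen* at $0$ or $1$. Over the others, consider the linear program
$$\min\ \sum_j\mathbb E|T_j|\quad\text{subject to}\quad\sum_j\mathbb Ef(T_j)\ge\frac12\sum_j\bigl(f(S_j)+f(S_j')\bigr),\quad 0\le x\le1.\tag{4}$$
Initially nothing is frozen, and $x\equiv1/2$ is feasible with value $M/2$. Repeat the following steps.

1. Compute an optimal vertex of (4) and freeze its integral variables. There are only $r$ constraints besides the bounds, so at most $r$ variables remain unfrozen.
2. If none remains, return the families $T_j$, which are now deterministic.
3. Otherwise apply Lemma 2.1 to a largest unfrozen piece $V$, obtaining $(V_1,Y,V_2)$. Move $Y$ into the core of its pair, and replace $V$ by unfrozen pieces $V_1,V_2$.

Step 3 preserves the invariant, because $Y$ satisfies every element meeting both new pieces.

To see that (4) stays feasible, give both new pieces the value $x_V$ and let them make the same random choice. The new random family is then the old one together with $Y$. Expected coverage does not decrease, and expected size grows by at most $|Y|$. The output therefore meets the coverage target, and its total size is at most $M/2$ plus the sum of the separator sizes.

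**The cost of the separators.** For $\sigma=M(2/3)^i$ with $i\ge0$, consider the splits of pieces whose size lies in $(2\sigma/3,\sigma]$. Just before the first such split there are at most $r$ unfrozen pieces, each of size at most $\sigma$. Every piece created from then on has size at most $2\sigma/3$.

All pieces split in this size class are thus present at that moment. Their total size is at most $M$, so their number is at most $\min\{r,3M/(2\sigma)\}$. Summing over the classes bounds the total separator size by
$$a^\delta\sum_{\sigma\le M/r}r\sigma^{1-\delta}+a^\delta\sum_{\sigma>M/r}\tfrac32M\sigma^{-\delta}=O\bigl((ar)^\delta M^{1-\delta}\bigr).$$

There are $O(r\log(M+2))$ iterations. The coefficients of each linear program come from input weights and cardinalities, and do not involve earlier fractional values. The procedure therefore runs in polynomial time. ∎

## Appendix B. Separators for general demands

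We need two standard counting bounds. The arguments follow [CS89, ADEP21].

**Lemma B.1.** *Let $U\subseteq\mathcal F$, $|U|=N$, and $s\ge2$. Let $H_s$ be the graph on $U$ that joins two regions if they lie in a common trace of size at most $s$. Then $H_s$ has at most $9sN$ edges, and there are $O(s^4N)$ distinct nonempty traces of size at most $s$.*

*Proof.* Fix a witnessing trace for each edge, and sample each region independently with probability $1/s$. With probability at least $s^{-2}(1-1/s)^{s-2}\ge1/(es^2)$, the sample meets the witness in exactly the two endpoints. The edge then belongs to every support of the sample. A planar support of the sample has at most $3N/s$ edges in expectation. Hence $|E(H_s)|\le3esN\le9sN$.

No five regions are shattered by the traces, since their support would contain $K_5$. Some region $v$ has degree at most $18s$ in $H_s$. Every trace of size at most $s$ that contains $v$ lies in its closed neighborhood. By the Sauer–Shelah lemma, there are $O(s^4)$ such traces. The traces avoiding $v$ are also traces on $U\setminus\{v\}$, so induction completes the proof. ∎

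*Proof of Lemma 2.1 for $d\ge2$.* Put $N=|U|$. If $N\le d^2$, take $Y=U$. Otherwise let $\rho\le1$ be the largest power of two not exceeding $(d^2/N)^{1/8}$. Put $s=\lceil C_0d/\rho^2\rceil$ for a large constant $C_0$. Call a trace on $U$ *deep* if it has more than $s$ members.

**Deep traces.** For $Z\subseteq U$, define
$$\Psi(Z)=|Z|+d\sum_{T\text{ deep}}2^{\,d-|T\cap Z|},$$
where the sum is over distinct traces. Include each region in $Z$ independently with probability $\rho$. Then $\mathbb E\,2^{-|T\cap Z|}=(1-\rho/2)^{|T|}$, and Lemma B.1 gives
$$\mathbb E\Psi\le\rho N+O(d2^dN)\sum_{k>s}k^4e^{-\rho k/2}\le\rho N+O\bigl(d2^d\rho^{-5}e^{-C_0d/(4\rho)}\bigr)N\le2\rho N.$$
The last inequality holds for a sufficiently large absolute constant $C_0$.

The method of conditional expectations finds $Z$ with $\Psi(Z)\le2\rho N$ in polynomial time. For each deep trace with fewer than $d$ members in this set, add $d$ of its members. Its term in $\Psi$ pays for the addition. We obtain a set $Z$ of size at most $2\rho N$ that contains at least $d$ members of every deep trace.

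**The remaining traces.** Put $\Delta=\sqrt s\,N^{1/4}$, and let $X$ be the set of vertices of degree greater than $\Delta$ in $H_s$. By Lemma B.1, $|X|\le18sN/\Delta$.

Apply the planar separator theorem to a planar support of $U\setminus X$, obtaining $(W_1,Y_0,W_2)$. Let $Y_1$ be the closed neighborhood of $Y_0$ in $H_s$. Since $Y_0$ avoids $X$, we have $|Y_1|\le(\Delta+1)\sqrt{8N}$. Define
$$Y=Z\cup X\cup Y_1,\qquad U_i=W_i\setminus Y.$$
Then $|U_i|\le2N/3$ and
$$|Y|=O\bigl(\rho N+\sqrt s\,N^{3/4}\bigr)=O\bigl(d^{1/4}N^{7/8}\bigr).$$
This is the required size bound when $C$ is large enough.

Suppose an element meets both $U_1$ and $U_2$. Its trace on $U\setminus X$ is connected in the support, so it contains a member of $Y_0$. If its trace on $U$ had size at most $s$, that whole trace would lie in $Y_1$, a contradiction. The trace is therefore deep, and $Z\subseteq Y$ satisfies the element. ∎

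## Appendix C. Budgets, large demands, and hardness

**Proof of Theorem 1.2(a).** If $k\le C_3ar\varepsilon^{-1/\delta}$ for a large constant $C_3$, enumerate all families of size at most $k$.

Otherwise take the distribution of Lemma 2.3, and replace its outcome by the empty family with probability $\varepsilon$. Expected coverage is at least $(1-\varepsilon)q$, and expected size is at most $(1-\varepsilon/2)k+2$. Lemma 2.5 preserves this coverage with a family of size at most
$$(1-\varepsilon/4)k+O(ar\varepsilon^{1-1/\delta})\le k.\qquad∎$$

**Proof of Theorem 1.2(b).** Copies of regions preserve planar supports: keep one copy in the support and attach the others to it as leaves. We reduce the demands by repeated halving, as in [Var10, CGKS12].

Let $X$ be a multiset of regions, and let $t$ exceed a sufficiently large constant. Keep each copy in $X$ independently with probability $1/2+t^{-1/3}$. By Hoeffding's inequality, a trace of size $k\ge t$ retains fewer than $k/2$ members with probability at most
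$$e^{-2kt^{-2/3}}\le e^{-2k^{1/3}}.$$
Restore all members of every trace for which this happens. By Lemma B.1, the expected number restored is at most
$$|X|\sum_{k\ge t}O(k^5)e^{-2k^{1/3}}\le t^{-1/3}|X|.$$
Hence some submultiset of size at most $\frac12(1+4t^{-1/3})|X|$ retains at least half of every trace of size at least $t$.

Suppose the demands lie in $[D,\kappa D]$, and put $t_0=\lceil C_4/\varepsilon^3\rceil$ for a large constant $C_4$. Let $u=1$ if $D<2t_0$. Otherwise let $u$ be the power of two with $t_0\le D/u<2t_0$.

Starting from an optimum, apply the halving step $\log_2u$ times, with $t=D,D/2,\dots,2D/u$. After $i$ steps, each element $p$ satisfied by the optimum still meets at least $d_p/2^i$ copies. The final multiset thus meets the quotas for the demands $\lceil d_p/u\rceil$. Its size is at most
$$\frac{\mathrm{OPT}}u\exp\bigl(O(t_0^{-1/3})\bigr)\le(1+\varepsilon/3)\frac{\mathrm{OPT}}u.$$

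The new demands are at most the constant $d'=\lceil2\kappa t_0\rceil$, so $d'$ copies of each region suffice. Solve this instance within $1+\varepsilon/3$ by Theorem 1.1, and repeat every chosen copy $u$ times. The result is feasible for the original demands and has size at most $(1+\varepsilon)\mathrm{OPT}$. ∎

**Proof of Theorem 1.2(c).** For some $\gamma_0>0$, vertex cover in cubic graphs is NP-hard to approximate within $1+\gamma_0$ [AK00]. Represent the vertices by disjoint unit disks. For each edge, create a group of two points, one in the disk of each endpoint, with quota one.

The feasible families are exactly the vertex covers. Since the graph is cubic, $r\le3\,\mathrm{OPT}$. A solution of size $(1+\gamma)\mathrm{OPT}+\gamma r$ is therefore a $(1+4\gamma)$-approximation. Take $\gamma=\gamma_0/4$. ∎

**Balls in planar graphs.** The standard Voronoi contraction gives planar supports when $\mathcal F$ consists of balls in a connected edge-weighted planar graph and the elements are vertices.

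Given $U$, assign each vertex $y$ to the ball of $U$ that minimizes the distance from $y$ to its center minus its radius. Break ties by a fixed order. Each nonempty cell contains the shortest paths from its vertices to its center, so it is connected. Contract these cells. Attach each ball with an empty cell as a leaf to the owner of its center. The resulting graph is planar.

Suppose a ball contains a vertex $p$. By the triangle inequality, the owner of every vertex on a shortest path from its center to $p$ also contains $p$. These owners connect the ball to the owner of $p$ within the trace of $p$. The graph is therefore a support.

## References

- [ADEP21] B. Aronov, A. Donakonda, E. Ezra, R. Pinchasi. On pseudo-disk hypergraphs. *Comput. Geom.* 92, 2021.
- [AG21] N. Alon, A. Graur. Efficient splitting of necklaces. ICALP 2021.
- [AK00] P. Alimonti, V. Kann. Some APX-completeness results for cubic graphs. *Theoret. Comput. Sci.* 237, 2000.
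- [BCK25] T. Bajpai, C. Chekuri, P. Kulkarni. Covering a few submodular constraints and applications. APPROX 2025.
- [BF81] J. Beck, T. Fiala. "Integer-making" theorems. *Discrete Appl. Math.* 3, 1981.
- [BGRR18] A. Basu Roy, S. Govindarajan, R. Raman, S. Ray. Packing and covering with non-piercing regions. *Discrete Comput. Geom.* 60, 2018.
- [CCH12] C. Chekuri, K. Clarkson, S. Har-Peled. On the set multicover problem in geometric settings. *ACM Trans. Algorithms* 9, 2012.
- [CDRS18] S. Chaplick, M. De, A. Ravsky, J. Spoerhase. Approximation schemes for geometric coverage problems. ESA 2018.
- [CGKS12] T. Chan, E. Grant, J. Könemann, M. Sharpe. Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. SODA 2012.
- [CH12] T. Chan, S. Har-Peled. Approximation algorithms for maximum independent set of pseudo-disks. *Discrete Comput. Geom.* 48, 2012.
- [CIQVZ22] C. Chekuri, T. Inamdar, K. Quanrud, K. Varadarajan, Z. Zhang. Algorithms for covering multiple submodular constraints and applications. *J. Comb. Optim.* 44, 2022.
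- [CS89] K. Clarkson, P. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4, 1989.
- [CV02] R. Carr, S. Vempala. Randomized metarounding. *Random Structures Algorithms* 20, 2002.
- [Dab26] R. Dabas. A constant-factor approximation for capacitated facility location with outliers. arXiv preprint, November 2026.
- [DGRR24] S. Dalal, R. Gangopadhyay, R. Raman, S. Ray. Sweeping arrangements of non-piercing curves in plane. arXiv:2403.16474, 2024.
- [Fre87] G. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. *SIAM J. Comput.* 16, 1987.
- [GKS04] R. Gandhi, S. Khuller, A. Srinivasan. Approximation algorithms for partial covering problems. *J. Algorithms* 53, 2004.
- [GLS88] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- [Ina19] T. Inamdar. Local search for geometric partial covering problems. CCCG 2019.
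- [IV18] T. Inamdar, K. Varadarajan. On partial covering for geometric set systems. SoCG 2018.
- [JV01] K. Jain, V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. *J. ACM* 48, 2001.
- [KPS11] J. Könemann, O. Parekh, D. Segev. A unified approach to approximating partial covering problems. *Algorithmica* 59, 2011.
- [LT79] R. Lipton, R. Tarjan. A separator theorem for planar graphs. *SIAM J. Appl. Math.* 36, 1979.
- [Mes08] J. Mestre. Lagrangian relaxation and partial cover. STACS 2008.
- [MR10] N. Mustafa, S. Ray. Improved results on geometric hitting set problems. *Discrete Comput. Geom.* 44, 2010.
- [RHZD22] Y. Ran, X. Huang, Z. Zhang, D.-Z. Du. Approximation algorithm for minimum partial multi-cover under a geometric setting. *Optim. Lett.* 16, 2022.
- [RR20] R. Raman, S. Ray. Constructing planar support for non-piercing regions. *Discrete Comput. Geom.* 64, 2020.
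- [RR22] R. Raman, S. Ray. On the geometric set multicover problem. *Discrete Comput. Geom.* 68, 2022.
- [RSTZ20] Y. Ran, Y. Shi, C. Tang, Z. Zhang. A primal-dual algorithm for the minimum partial set multi-cover problem. *J. Comb. Optim.* 39, 2020.
- [Var10] K. Varadarajan. Weighted geometric set cover via quasi-uniform sampling. STOC 2010.
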